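\documentclass[a4paper,11pt,reqno]{amsart}
\usepackage{a4wide}
\usepackage{amssymb}

\title[Entringer's recurrence and partition homology]{Entringer's recurrence and the homology of partitions with an even number of blocks}
\author{Claude}
\date{Autonomous unpublished manuscript}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{conj}[thm]{Conjecture}
\theoremstyle{definition}
\newtheorem{rmk}[thm]{Remark}
\newtheorem{ex}[thm]{Example}

\DeclareMathOperator\des{des}
\DeclareMathOperator\wt{wt}
\DeclareMathOperator\lw{lw}
\DeclareMathOperator\rw{rw}
\def\ZS{\mathcal{ZS}}
\def\ZT{\mathcal{ZT}}
\def\Sym{\mathfrak{S}}
\def\Z{\mathbb{Z}}

\begin{document}

\begin{abstract}
Sundaram expressed the homology of the poset of set partitions with an even
number of blocks as an integer combination of Young permutation modules of the
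symmetric group. Joseph proved that the coefficients are positive.
In 1995 Sundaram conjectured that, for every $k$, the homology of the top $k$
ranks of this poset is also a sum of Young permutation modules.
We prove this conjecture by means of a weighted form of Entringer's recurrence.
The Frobenius characteristic is a subtraction-free sum over the simsun
permutations whose inverse is down-up, and we determine exactly which Young
subgroups occur. We also prove two other conjectures of Sundaram. One compares
the homology with the maximal chains of the partition lattice, and the other
refines the Genocchi numbers.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

A permutation $\pi$ of $[m]=\{1,\dots,m\}$ is \emph{down-up} if
$\pi_1>\pi_2<\pi_3>\cdots$. By a theorem of Andr\'e~\cite{And79}, such
permutations are counted by the \emph{Euler number} $E_m$, the coefficient of
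$z^m/m!$ in $\tan z+\sec z$. Entringer~\cite{Ent66} showed that the numbers
$E_{m,k}$ of those with first letter $k$ satisfy
\begin{equation}\label{eq:ent}
E_{m,k}=E_{m,k-1}+E_{m-1,m+1-k}\qquad(2\le k\le m).
\end{equation}
This is Seidel's rule~\cite{Sei77}, which fills a triangle by sweeping its rows
alternately to the right and to the left. Gelineau, Shin and Zeng~\cite{GSZ11}
read \eqref{eq:ent} one object at a time: either a marked letter slides by one
step, or it belongs to a domino that can be deleted. Repeating this step gives
their left-to-right code, which carries down-up permutations to binary
increasing trees. We shall apply this idea to a problem on representations of
the symmetric group $\Sym_N$.

Let $\Pi_N$ be the lattice of set partitions of $[N]$, ordered by refinement.
For $K\subseteq\{2,\dots,N-1\}$, consider the subposet of partitions whose number
of blocks lies in $K$. Its reduced homology, taken over $\mathbb C$, is
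concentrated in the top degree. Let $\beta_K(N)$ be the Frobenius characteristic
of this $\Sym_N$-module. We follow~\cite{Mac95} for symmetric functions, so that
$\beta_\emptyset(N)=h_N$. A symmetric function is \emph{$h$-positive} if it is a
nonnegative integer combination of the $h_\lambda$, that is, the characteristic
of a permutation module whose point stabilizers are Young subgroups.

The problem of describing the modules $\beta_K(N)$ goes back to
Stanley~\cite{Sta82}. Sundaram~\cite{Sun95} studied
\[
\beta_{N,k}:=\beta_{\{2,4,\dots,2k\}}(N)\quad(N>2k\ge0),
\qquad R_{2n}:=\beta_{2n,n-1}\quad(n\ge1).
\]
Thus $R_{2n}$ describes the homology of the poset $\Pi^e_{2n}$ of partitions with
an even number of blocks, and $\beta_{2n,k}$ describes that of its top $k$
nontrivial ranks. She found that $R_{2n}$ has dimension
$(2n)!\,E_{2n-1}/2^{2n-1}$. In the next statement the expansion is
\cite[Theorem~2.5]{Sun95}. The positivity is due to
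Joseph~\cite[Chapter~4]{Jos01}, who used a sign-reversing involution.

\begin{thm}[Sundaram, Joseph]\label{thm:SJ}
For $n\ge2$ there are positive integers $b_i(n)$ such that
\[
R_{2n}=\sum_{i=2}^n b_i(n)\,h_2^ih_1^{2n-2i}.
\]
\end{thm}

Table~\ref{tab:b} lists these integers for $n\le6$.

\begin{table}[ht]
\begin{tabular}{c|ccccc}
$n\setminus i$&2&3&4&5&6\\ \hline
2&1\\
3&1&2\\
4&1&12&6\\
5&1&46&138&28\\
6&1&152&1452&1904&208
\end{tabular}
\medskip
\caption{Sundaram's numbers $b_i(n)$}\label{tab:b}
\end{table}

Sundaram also gave a recursive algorithm that encodes the modules $\beta_{2n,k}$
by polynomials, and she proposed the following extension
\cite[Conjecture~2.10]{Sun95}.

\begin{conj}[Sundaram]\label{conj}
For $1\le k\le n-1$, the symmetric function $\beta_{2n,k}$ is $h$-positive.
\end{conj}

It reappears as Conjecture~1 in her problem list~\cite{Sun16}, where she asks
whether the partitionings of Hanlon and Hersh~\cite{HH03} could prove it.
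Joseph's theorem is the case $k=n-1$, and to our knowledge the general case has
remained open. Our first goal is to prove Conjecture~\ref{conj} by an explicit
formula.

A permutation $\tau$ of $[m]$ is \emph{simsun} if, for every $j$, its subword on
the letters $1,\dots,j$ has no three consecutive letters in decreasing order.
Let $\ZS_m$ be the set of simsun permutations of $[m]$ whose inverse is down-up.
The last condition says that $j+1$ is to the left of $j$ for odd $j<m$, and to
the right of $j$ for even $j<m$. For instance,
\[
\ZS_0=\{\emptyset\},\quad \ZS_1=\{1\},\quad \ZS_2=\{21\},\quad
\ZS_3=\{213,\,231\},\quad \ZS_4=\{2143,\,2413,\,4231\}.
\]
A \emph{domino} of a simsun permutation $\tau$ of $[m]$ is a factor
$\tau_i\tau_{i+1}$ with $\tau_i>\tau_{i+1}$. There are $\des\tau$ dominoes, and
they are disjoint. The other $m-2\des\tau$ letters are called \emph{single}.
Suppose that $p$ dominoes lie entirely to the left of the letter $m$, that $q$
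single letters lie weakly to its left, and that $r$ single letters lie strictly
to its right. We put
\begin{equation}\label{eq:wt}
\wt(\tau)=x^{1+\des\tau}(1+x+y)^p(x+y)^qy^r,
\qquad F_m(x,y)=\sum_{\tau\in\ZS_m}\wt(\tau),
\end{equation}
with $\wt(\emptyset)=x$.

\begin{thm}\label{thm:main}
For $1\le k\le n-1$, the function $\beta_{2n,k}$ is the component of degree $2n$ of
\[
F_{2k}(h_2+h_4+h_6+\cdots,\;h_1+h_3+h_5+\cdots).
\]
In particular, Conjecture~\ref{conj} is true. Moreover, if $\lambda\vdash2n$ has
$e$ even parts and $o$ odd parts, then $h_\lambda$ occurs in $\beta_{2n,k}$ if
and only if $e+o\le2k<2e+o$.
\end{thm}

Our second goal is to settle two further conjectures. Let $a_i(N)$ be the number
of simsun permutations of $[N-2]$ with $i-1$ descents. By
\cite[Theorem~3.2]{Sun94}, the action of $\Sym_N$ on the maximal chains of
$\Pi_N$ has characteristic $\alpha_N=\sum_ia_i(N)h_2^ih_1^{N-2i}$. Conjecture~2
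of~\cite{Sun16} states that $\alpha_{2n}-R_{2n}$ is $h$-positive. Next, write
the restriction of $R_{2n}$ to $\Sym_{2n-1}$ as
$\sum_{i=1}^{n-1}d_i(n)h_2^ih_1^{2n-1-2i}$. The numbers $2^{-i}d_i(n)$ add up to
the Genocchi number $G_{2n}$, and it was conjectured in~\cite{Sun95} that they
are positive integers.

\begin{thm}\label{thm:second}
Let $n\ge2$.
\begin{itemize}
\item[(i)] The number $b_i(n)$ counts the permutations in $\ZS_{2n-2}$ with $i-1$
descents. Hence $b_i(n)\le a_i(2n)$, and $\alpha_{2n}-R_{2n}$ is $h$-positive.
\item[(ii)] For $1\le i\le n-1$, the number $2^{-i}d_i(n)$ is a positive integer.
\end{itemize}
\end{thm}

Our proofs do not use Theorem~\ref{thm:SJ}. Section~\ref{s:code} codes simsun
permutations by words with a movable bar. In Section~\ref{s:hom} we slide the
bar to obtain a weighted form of \eqref{eq:ent}, and we deduce
Theorem~\ref{thm:main}. Section~\ref{s:other} proves Theorem~\ref{thm:second}
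and interprets $b_i(n)$ in down-up permutations, increasing trees and maximal
chains. Section~\ref{s:sharp} shows that $h$-positivity is lost when $N$ is odd
and, for large $N$, when an even rank is skipped.

\section{The coding $\omega$ of simsun permutations}\label{s:code}

A \emph{cut word} is an expression $u|v$, where $u$ and $v$ are possibly empty
words in two letters $c$ and $d$. The cut word $\omega(\tau)$ of a simsun
permutation $\tau$ of $[m]$ is built in three steps.
\begin{enumerate}
\item Read $\tau$ from left to right, writing $c$ for each single letter and $d$
for each domino.
\item Append one \emph{extra} letter $d$.
\item If $m$ is the first letter of a domino, put the bar just before the
corresponding $d$. Otherwise $m$ is the last letter of $\tau$, or $m=0$; put the
bar just before the extra $d$.
\end{enumerate}

\begin{ex}
The permutation $246153$ belongs to $\ZS_6$, its inverse being $416253$. Its
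subwords on $[m]$ have the following codes and weights. Dominoes are shown in
parentheses.
\[
\begin{array}{c|l|l|l}
m&\tau&\omega(\tau)&\wt(\tau)\\ \hline
0&\emptyset&|d&x\\
1&1&c|d&x(x+y)\\
2&(21)&|dd&x^2\\
3&(21)\,3&dc|d&x^2(1+x+y)(x+y)\\
4&2\,(41)\,3&c|dcd&x^2(x+y)y\\
5&2\,(41)\,(53)&cd|dd&x^3(1+x+y)(x+y)\\
6&2\,4\,(61)\,(53)&cc|ddd&x^3(x+y)^2
\end{array}
\]
\end{ex}

Let $c^-$ be the empty word and let $d^-=c$. Apart from the bar, the next
statement is the usual insertion rule for simsun permutations~\cite{Sun94}.
The substitution $c\mapsto d$, $d\mapsto cd$ is also the derivation on
$cd$-words of Ehrenborg and Readdy~\cite{ER98}.

\begin{prop}\label{prop:ins}
Let $\tau$ be a simsun permutation of $[m]$. The simsun permutations obtained by
inserting $m+1$ into $\tau$ are in bijection with the occurrences of letters in
$\omega(\tau)$. If $\omega(\tau)$ without its bar is $u\ell v$, and $\tau'$
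corresponds to the displayed letter $\ell$, then
\begin{equation}\label{eq:rule}
\omega(\tau')=u\ell^-|dv.
\end{equation}
For $m\ge1$, the letter $m+1$ is to the right of $m$ in $\tau'$ if and only if
$\ell$ is to the right of the bar in $\omega(\tau)$.
\end{prop}

\begin{proof}
The insertion creates three consecutive decreasing letters exactly when $m+1$ is
placed just before a domino. The other positions are of three kinds.
\begin{itemize}
\item[(a)] Just before a single letter $s$. Then $s$ is replaced by the domino
$(m+1,s)$. We attach this position to the letter $c$ that codes $s$.
\item[(b)] Inside a domino $(t,s)$. Then $t$ becomes single and is followed by
the domino $(m+1,s)$. We attach this position to the letter $d$ that codes
$(t,s)$.
\item[(c)] At the end. Then $m+1$ is a new single letter. We attach this
position to the extra $d$.
\end{itemize}
The other dominoes and single letters do not change, so \eqref{eq:rule} holds in
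each case.

If $m$ begins a domino, the admissible positions to the right of $m$ are those
attached to this domino and to the later letters of $\omega(\tau)$. If $m$ is the
last letter of $\tau$, the only position to its right is the one attached to the
extra $d$. In both cases we get exactly the letters to the right of the bar.
\end{proof}

\begin{cor}\label{cor:gen}
Each element of $\ZS_{m+1}$ arises exactly once by choosing $\tau\in\ZS_m$ and a
letter of $\omega(\tau)$, to the right of the bar if $m$ is even and to the left
of the bar if $m$ is odd.
\end{cor}

\section{The homology of the top even ranks}\label{s:hom}

\subsection{A weighted form of Entringer's formula}

Define two multiplicative weights on words by
\[
\lw(c)=x+y,\qquad \lw(d)=x(1+x+y),\qquad \rw(c)=y,\qquad \rw(d)=x,
\]
and put $\wt(u|v)=\lw(u)\rw(v)$. Then \eqref{eq:wt} says that
$\wt(\tau)=\wt(\omega(\tau))$. The following identity is our version of the
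slide-or-delete step of~\cite{GSZ11}. Here the domino is inserted rather than
deleted.

\begin{lem}
For all words $u,v$ and each letter $\ell$, we have
\begin{equation}\label{eq:slide}
\wt(u\ell|v)=\wt(u|\ell v)+\wt(u\ell^-|dv).
\end{equation}
\end{lem}

\begin{proof}
After division by $\lw(u)\rw(v)$, the claim is $\lw(\ell)=\rw(\ell)+x\lw(\ell^-)$.
This reads $x+y=y+x$ for $\ell=c$, and $x(1+x+y)=x+x(x+y)$ for $\ell=d$.
\end{proof}

Let
\[
P_m(s,t)=\sum_{\tau\in\ZS_m}s^{1+\des\tau}\,t^{m-2\des\tau}\quad(m\ge0),
\qquad P_{-1}(s,t)=t.
\]
For $m\ge0$, the variables $s$ and $t$ count the letters $d$ and $c$ of
$\omega(\tau)$.

\begin{prop}\label{prop:sweep}
For $m\ge0$, we have
\begin{align}
F_m+F_{m+1}&=P_m\bigl(x(1+x+y),\,x+y\bigr)&&\text{if $m$ is even},\label{eq:right}\\
F_m-F_{m+1}&=P_m(x,y)&&\text{if $m$ is odd}.\label{eq:left}
\end{align}
Consequently, for $k\ge1$,
\begin{equation}\label{eq:two}
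P_{2k-2}\bigl(x(1+x+y),\,x+y\bigr)=F_{2k-2}+F_{2k}+P_{2k-1}(x,y).
\end{equation}
\end{prop}

\begin{proof}
Let $\tau\in\ZS_m$ and $\omega(\tau)=u|v$. If $m$ is even, slide the bar to the
right end, one letter at a time. By \eqref{eq:slide} and \eqref{eq:rule},
crossing a letter increases the weight by $\wt(\tau')$, where $\tau'$ corresponds
to that letter. Hence
\[
\lw(uv)=\wt(\tau)+\sum_{\tau'}\wt(\tau').
\]
By Corollary~\ref{cor:gen}, the sum runs over the $\tau'\in\ZS_{m+1}$ whose
subword on $[m]$ is $\tau$. Summing over $\tau$ gives \eqref{eq:right}.

If $m$ is odd, slide the bar to the left end instead. This gives
$\rw(uv)=\wt(\tau)-\sum_{\tau'}\wt(\tau')$, and hence \eqref{eq:left}. Finally,
\eqref{eq:two} follows by eliminating $F_{2k-1}$ from the cases $m=2k-2$ and
$m=2k-1$.
\end{proof}

\begin{rmk}
Without the simsun condition, the same two sweeps give back \eqref{eq:ent}. Let
$f_m$ be the sum of $s^jt^{m+1-j}$ over all permutations of $[m]$ with down-up
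inverse, where $j$ is the position of $m$. Its coefficients form the $m$th row of
Entringer's triangle, and \eqref{eq:ent} takes the form
\[
\frac{s-t}{st}\,f_{m+1}=
\begin{cases}E_ms^{m+1}-f_m&\text{if $m$ is even},\\
f_m-E_mt^{m+1}&\text{if $m$ is odd}.\end{cases}
\]
\end{rmk}

\subsection{Interpretation of the recurrence in $\Pi_N$}

From now on we identify the variables $x$ and $y$ with the algebraically
independent series
\[
x=h_2+h_4+h_6+\cdots,\qquad y=h_1+h_3+h_5+\cdots,
\]
and we put $H=x+y$. We write $f|_N$ for the component of degree $N$ of $f$, and
$f[H]$ for the plethysm. The map $f\mapsto f[H]$ is a ring homomorphism.

Let $\alpha_T(N)$ be the characteristic of the action of $\Sym_N$ on the chains of
$\Pi_N$ whose numbers of blocks form the set $T$. We need two known formulas,
due to Stanley~\cite[\S1]{Sta82} and Sundaram~\cite{Sun94} respectively; see also
\cite[Theorem~2.2]{Sun16}.

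\begin{prop}[Stanley, Sundaram]
For $K\subseteq\{2,\dots,N-1\}$, we have
\begin{equation}\label{eq:hopf}
\beta_K(N)=\sum_{T\subseteq K}(-1)^{|K\setminus T|}\alpha_T(N).
\end{equation}
If $2\le j<N$ and $K\subseteq\{2,\dots,j-1\}$, then
\begin{equation}\label{eq:pleth}
\beta_{K\cup\{j\}}(N)+\beta_K(N)=\beta_K(j)[H]\big|_N.
\end{equation}
\end{prop}

The first formula is the Hopf trace formula. The second follows from it, also
when $K=\emptyset$. Indeed, a chain whose finest member has $j$ blocks consists
of that partition and a chain of partitions of its set of blocks, so that
$\alpha_{T\cup\{j\}}(N)=\alpha_T(j)[H]|_N$ for $T\subseteq K$.

Our weights come from the following form of the classical formula for $h_2[h_n]$.

\begin{lem}\label{lem:h2}
We have $h_1[H]=x+y$ and $h_2[H]=x(1+x+y)$.
\end{lem}

\begin{proof}
The first formula is clear. In terms of the underlying variables $z_i$, we have
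$1+x\pm y=\prod_i(1\mp z_i)^{-1}$. Therefore
$1+p_2[H]=\prod_i(1-z_i^2)^{-1}=(1+x)^2-y^2$, and
\[
2h_2[H]=H^2+p_2[H]=(x+y)^2+2x+x^2-y^2=2x(1+x+y).\qedhere
\]
\end{proof}

\begin{thm}\label{thm:all}
For all $k\ge0$ and $N>2k$, we have
\begin{equation}\label{eq:all}
\beta_{N,k}=\Bigl(F_{2k}(x,y)+\sum_{j=0}^k(-1)^{k-j}P_{2j-1}(x,y)\Bigr)\Big|_N.
\end{equation}
If $N$ is even, then $\beta_{N,k}=F_{2k}(x,y)|_N$. Moreover,
\begin{equation}\label{eq:R}
R_{2k+2}=P_{2k}(h_2,h_1).
\end{equation}
\end{thm}

\begin{proof}
We first show that, for a given $k$, formula \eqref{eq:all} implies the other two
assertions. Let $Q_k$ be the sum over $j$ in \eqref{eq:all}. It contains only odd
powers of $y$, so it has no component of even degree. This gives the assertion
for even $N$. For $\tau\in\ZS_{2k}$, the component of lowest degree of $\wt(\tau)$
is $h_2^{1+\des\tau}h_1^{2k-2\des\tau}$, which has degree $2k+2$. Taking
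$N=2k+2$ gives \eqref{eq:R}.

We now prove \eqref{eq:all} by induction on $k$. For $k=0$ it says that
$h_N=(x+y)|_N$. Let $k\ge1$. The induction hypothesis gives
$R_{2k}=P_{2k-2}(h_2,h_1)$. By Lemma~\ref{lem:h2} and \eqref{eq:two},
\[
R_{2k}[H]=F_{2k-2}+F_{2k}+P_{2k-1}(x,y).
\]
Apply \eqref{eq:pleth} with $j=2k$ and $K=\{2,4,\dots,2k-2\}$. For $N>2k$ we get
\[
\beta_{N,k}=R_{2k}[H]\big|_N-(F_{2k-2}+Q_{k-1})\big|_N
=\bigl(F_{2k}+P_{2k-1}(x,y)-Q_{k-1}\bigr)\big|_N=(F_{2k}+Q_k)\big|_N.\qedhere
\]
\end{proof}

By \eqref{eq:wt}, the polynomial $F_{2k}$ has nonnegative integer coefficients.
This proves Conjecture~\ref{conj}. More precisely, let $\lambda\vdash2n$ have $e$
even parts, $o$ odd parts, and $m_j$ parts equal to $j$. Then the coefficient of
$h_\lambda$ in $\beta_{2n,k}$ is
\begin{equation}\label{eq:coef}
\frac{e!\,o!}{m_1!\,m_2!\cdots}\;[x^ey^o]\,F_{2k}(x,y).
\end{equation}

\subsection{The Young subgroups that occur}

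\begin{prop}\label{prop:supp}
For $k\ge1$, the monomial $x^ey^o$ occurs in $F_{2k}$ if and only if $e+o\le2k$
and $2e+o\ge2k+2$.
\end{prop}

\begin{proof}
Let $\tau\in\ZS_{2k}$ and let $x^ey^o$ occur in $\wt(\tau)$. In the notation of
\eqref{eq:wt}, we have
\[
2e+o\ge2(1+\des\tau)+q+r=2k+2.
\]
The letter $2k$ is to the left of $2k-1$, so it begins a domino. Thus
$p\le\des\tau-1$, and $e+o\le1+\des\tau+p+q+r\le2k$.

For the converse, we claim that for each $i$ with $2\le i\le k+1$, some
$\tau\in\ZS_{2k}$ has a code of the form $u|dc^jd$ with $i$ letters $d$ in all.
For $k=1$ take $\tau=21$. By Corollary~\ref{cor:gen} and \eqref{eq:rule}, we may
pass from $\ZS_{2k}$ to $\ZS_{2k+2}$ by
\[
u|dc^jd\;\longrightarrow\;udc^{j+1}|d\;\longrightarrow\;
uc|dc^{j+1}d\quad\text{or}\quad udc^j|dd.
\]
The first result has $i$ letters $d$ and the second has $i+1$. The claim follows
by induction. The weight of such a permutation is
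\[
x^i(1+x+y)^{i-2}(x+y)^qy^r,\qquad q+r=2k+2-2i.
\]
Now suppose that $e$ and $o$ satisfy the two inequalities, which force $e\ge2$.
If $e\le k+1$, take $i=e$. The weight then contains $x^ey^o$, because
$0\le o-(q+r)\le e-2$. If $e>k+1$, take $i=k+1$. The weight is then
$x^{k+1}(1+x+y)^{k-1}$, which contains $x^ey^o$ because $e+o\le2k$.
\end{proof}

A partition of $2n$ has an even number of odd parts. So \eqref{eq:coef} and
Proposition~\ref{prop:supp} complete the proof of Theorem~\ref{thm:main}. The
case $k=n-1$ gives Theorem~\ref{thm:SJ} again.

\section{Sundaram's other conjectures}\label{s:other}

\subsection{An interpretation in down-up permutations}\label{s:du}

Formula \eqref{eq:R} reads
\begin{equation}\label{eq:Rsum}
R_{2n}=\sum_{\tau\in\ZS_{2n-2}}h_2^{1+\des\tau}\,h_1^{2n-2-2\des\tau}.
\end{equation}
The same sum over all simsun permutations of $[2n-2]$ is $\alpha_{2n}$. This
proves Theorem~\ref{thm:second}(i).

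The multiplicity of the trivial representation in $R_{2n}$ is $\sum_ib_i(n)$.
Sundaram~\cite[Question~3.6]{Sun16} asked for a set of down-up permutations of
$[2n-1]$ counted by this number, and for a similar description of $b_i(n)$.

\begin{cor}\label{cor:du}
The multiplicity of the trivial representation in $R_{2n}$ is the number of
down-up permutations $\pi$ of $[2n-1]$ such that $\pi_{2n-1}=2n-1$ and $\pi^{-1}$
is simsun. For $n\ge2$, exactly $b_i(n)$ of them satisfy $\des\pi^{-1}=i-1$.
\end{cor}

\begin{proof}
Appending $2n-1$ to a permutation of $[2n-2]$ commutes with taking the inverse.
It changes neither the number of descents, nor the property of being simsun, nor
that of being down-up. Now use \eqref{eq:Rsum}.
\end{proof}

\subsection{Interpretations in increasing trees and maximal chains}\label{s:tree}

A \emph{binary increasing tree} on $[m]$ is a rooted tree with vertex set $[m]$ in
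which each vertex has at most two children, all larger than itself. Draw the
smallest child of each vertex on the right, and the other child, if any, on the
left. The \emph{reading word} lists recursively the left subtree, the root and
the right subtree. We call the tree \emph{zigzag} if each even label $j$ comes
after $j-1$ in this word, and also after $j+1$ when $j<m$. Let $\ZT_m$ be the set
of zigzag trees on $[m]$.

Correspondences between simsun permutations and binary increasing trees are well
known, see for instance~\cite{CS11}, and their inverse descents are studied
in~\cite{HJX25}. The version that we need follows from the cut words.

\begin{prop}\label{prop:tree}
For $m\ge0$ there is a bijection from $\ZS_m$ to $\ZT_{m+1}$ that sends a
permutation with $i-1$ descents to a tree with $i$ leaves.
\end{prop}

\begin{proof}
Go through the reading word of a tree. Write $d$ for each leaf and $c$ for each
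vertex with one child, and put a bar before the $d$ of the largest vertex. The
tree with one vertex gives $|d=\omega(\emptyset)$.

A new largest vertex can be attached exactly to the vertices recorded in this
cut word. At a vertex of type $c$ it becomes the left child and is read just
before its parent. At a vertex of type $d$ it becomes the right child and is read
just after its parent. In both cases the cut word changes by rule
\eqref{eq:rule}. The new vertex is read after the former largest vertex if and
only if the chosen letter is to the right of the bar. Hence zigzag trees are
generated by the same sequences of choices as in Corollary~\ref{cor:gen}, with
the same cut words. Counting the letters $d$ finishes the proof.
\end{proof}

Read a maximal chain of $\Pi_N$ from the top. Its $j$th step splits one block
into two. The \emph{tree of the chain} is the binary increasing tree on $[N-1]$
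in which the parent of $j\ge2$ is the step that created the block split at step
$j$. Sundaram~\cite[Question~3.8]{Sun16} asked whether the expansion of $R_{2n}$
can be accounted for by specific chains of $\Pi_{2n}$.

\begin{thm}\label{thm:chain}
The homology of $\Pi^e_{2n}$ is isomorphic, as an $\Sym_{2n}$-module, to the
permutation module on the maximal chains of $\Pi_{2n}$ whose tree is zigzag.
\end{thm}

\begin{proof}
Given a chain with tree $T$, assign each element of $[2n]$ to the step at which
it becomes a singleton. A vertex with $s$ children receives $2-s$ elements.
Conversely, each such assignment comes from exactly one chain with tree $T$: the
block split at step $j$ consists of the elements assigned to the subtree with
root $j$. This correspondence is equivariant. So if $T$ has $i$ leaves, the
chains with tree $T$ span a module with characteristic $h_2^ih_1^{2n-2i}$. By
Proposition~\ref{prop:tree} and \eqref{eq:Rsum}, the sum of these over
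$T\in\ZT_{2n-1}$ is $R_{2n}$.
\end{proof}

\subsection{A refinement of the Genocchi numbers}

Restriction from $\Sym_N$ to $\Sym_{N-1}$ corresponds to the derivation
$\partial=\partial/\partial p_1$, which satisfies $\partial h_j=h_{j-1}$. Hence,
with $b_1(n)=0$,
\[
d_i(n)=(2n-2i)\,b_i(n)+(i+1)\,b_{i+1}(n)>0\qquad(1\le i\le n-1).
\]
Theorem~\ref{thm:second}(ii) is therefore a consequence of the following result.

\begin{thm}
For all $k\ge0$, we have $\partial R_{2k+2}\in\Z[h_1,2h_2]$.
\end{thm}

\begin{proof}
Call the sum of the components of even (resp.\ odd) degree of a series its even
(resp.\ odd) part. Let $C_k=\sum_{n>k}\beta_{2n,k}$. Then $C_k+C_{k+1}$ is the
even part of $R_{2k+2}[H]$. Indeed, both series begin with $R_{2k+2}$, and they
agree in higher degrees by \eqref{eq:pleth}. We have $\partial H=1+H$ and
$\partial(p_j[H])=0$ for $j\ge2$. By the chain rule,
\begin{equation}\label{eq:dC}
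\partial C_k+\partial C_{k+1}\quad\text{is the odd part of}\quad
(1+H)\cdot(\partial R_{2k+2})[H].
\end{equation}
Let $A=\Z[2x,\,y^2-x^2]$. Since $\partial C_0=\partial x=y$, it suffices to show
that the condition $\partial C_k\in yA$ implies both
$\partial R_{2k+2}\in\Z[h_1,2h_2]$ and $\partial C_{k+1}\in yA$.

Suppose that $\partial C_k=y\,\phi(2x,y^2-x^2)$ with $\phi\in\Z[s,t]$. The lowest
nonzero component of $\partial C_k$ is $\partial R_{2k+2}$, so $\phi\ne0$. Let
$\phi_0$ be the lowest nonzero homogeneous part of $\phi$. The series $2x$ and
$y^2-x^2$ begin with $2h_2$ and $h_1^2$, which have the same degree and are
algebraically independent. Therefore
\[
\partial R_{2k+2}=h_1\,\phi_0(2h_2,h_1^2)\in\Z[h_1,2h_2].
\]
By Lemma~\ref{lem:h2}, the product in \eqref{eq:dC} now lies in $\Z[2x,H]$. This
ring is contained in $A+AH$, because $H^2=2xH+(y^2-x^2)$. The elements of $A$
have no odd part, so the odd part of an element of $A+AH$ lies in $yA$. By
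\eqref{eq:dC}, we get $\partial C_{k+1}\in yA$.
\end{proof}

For example, $G_8=17=1+10+6$ and $G_{10}=155=1+36+92+26$.

\section{Other rank selections}\label{s:sharp}

\subsection{Partitions of a set of odd size}

\begin{thm}
If $k\ge1$ and $N>2k$ is odd, then $\beta_{N,k}$ is not $h$-positive.
\end{thm}

\begin{proof}
For $m\ge2$, every permutation in $\ZS_m$ has a descent. Thus $F_{2k}$ and the
polynomials $P_{2j-1}(x,y)$ with $j\ge2$ are divisible by $x^2$. They contribute
only terms $h_\lambda$ with at least two even parts. The rest of \eqref{eq:all}
is $(-1)^k(y-xy)$. So the coefficients of $h_N$ and $h_{N-1}h_1$ are $(-1)^k$ and
$(-1)^{k-1}$.
\end{proof}

\subsection{Skipping an even rank}

\begin{thm}
Let $K$ be a nonempty finite set of positive even integers that is not of the
form $\{2,4,\dots,2k\}$. Then, for all sufficiently large $n$, the function
$\beta_K(2n)$ is not $h$-positive.
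\end{thm}

\begin{proof}
Let $r$ be the least positive even integer outside $K$, and choose $s\in K$ with
$s>r$. Put $t=(s-r)/2$ and $L=(\max K)!$. By the Chinese remainder theorem, every
even integer is a sum of two units modulo $L$. So for large $n$ we can write
$2n-r+2-tL=a+b$ with $a$ and $b$ positive and prime to $L$. Consider the cycle
types
\[
\nu=(a+tL,\;b,\;1^{r-2}),\qquad \mu=(a,\;(L-1)^t,\;1^t,\;b,\;1^{r-2}),
\]
where the exponents denote repetitions. They have $r$ and $s$ parts, all prime
to $L$, and $\mu$ refines $\nu$.

Let $\chi$ be the character of $\beta_K(2n)$, and let $g$ have type $\mu$ or
$\nu$. The order of $g$ is prime to $L$. So if $g$ fixes a partition with at most
$\max K$ blocks, it fixes each block. By \eqref{eq:hopf},
\[
\chi(g)=\sum_{T\subseteq K}(-1)^{|K\setminus T|}\gamma_T,
\]
where $\gamma_T$ counts the chains of partitions of the set of cycles of $g$
whose numbers of blocks form the set $T$. For the type $\mu$, adding the
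partition into singletons shows that $\gamma_{T\cup\{s\}}=\gamma_T$ when
$s\notin T$. Hence $\chi(\mu)=0$. For the type $\nu$, only the subsets of
$\{2,4,\dots,r-2\}$ contribute. Hence $\chi(\nu)$ is, up to sign, the dimension
of $R_r$, which is not zero.

The character of $h_\lambda$ counts the ways to distribute the cycles into boxes
of sizes $\lambda_1,\lambda_2,\dots$. It is nonnegative and does not decrease
when the cycle type is refined. So $h$-positivity would give
$0\le\chi(\nu)\le\chi(\mu)=0$, a contradiction.
\end{proof}

\section{Concluding remarks}

\subsection{List of interpretations}

We have shown that $b_i(n)$ counts each of the following:
\begin{enumerate}
\item the permutations $\tau\in\ZS_{2n-2}$ with $i-1$ descents, by
\eqref{eq:Rsum};
\item the down-up permutations $\pi$ of $[2n-1]$ that end with $2n-1$ and whose
inverse is simsun with $i-1$ descents, by Corollary~\ref{cor:du};
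\item the zigzag trees on $[2n-1]$ with $i$ leaves, by
Proposition~\ref{prop:tree};
\item the orbits of maximal chains of $\Pi_{2n}$ that have a zigzag tree and a
stabilizer of order $2^i$, by the proof of Theorem~\ref{thm:chain}.
\end{enumerate}

\subsection{Illustration for $n=3$ and $n=4$}

Table~\ref{tab:ill} shows the objects for $n=3$. Each column contains objects
that correspond under our bijections.

\begin{table}[ht]
\renewcommand{\arraystretch}{1.3}
\begin{tabular}{|c|c|c|c|}
\hline
$i$&2&3&3\\ \hline
$\tau\in\ZS_4$&$2413$&$2143$&$4231$\\ \hline
$\pi$&$31425$&$21435$&$42315$\\ \hline
parents of $2,3,4,5$ in the tree&$1,1,2,3$&$1,1,2,2$&$1,1,3,3$\\ \hline
reading word&$35124$&$31524$&$53412$\\ \hline
cut word&$c|dcd$&$d|dd$&$|ddd$\\ \hline
weight&$x^2(x+y)y$&$x^3(1+x+y)$&$x^3$\\ \hline
\end{tabular}
\medskip
\caption{The objects counted by $b_2(3)=1$ and $b_3(3)=2$}\label{tab:ill}
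\end{table}

The last row gives $F_4=x^2y^2+2x^3+2x^3y+x^4$. This single polynomial determines
$\beta_{2n,2}$ for all $n\ge3$. For $n=4$, Theorem~\ref{thm:main} gives
\begin{align*}
\beta_{8,1}&=2h_6h_2+h_4^2,\\
\beta_{8,2}&=6h_4h_2^2+2h_4h_2h_1^2+2h_3h_2^2h_1+h_2^4,\\
\beta_{8,3}&=6h_2^4+12h_2^3h_1^2+h_2^2h_1^4.
\end{align*}
The dimensions are $126$, $10080$ and $85680$.

\subsection{Two open problems}

The isomorphism in Theorem~\ref{thm:chain} comes from an equality of characters.
We do not know an explicit basis of cycles that is permuted by $\Sym_{2n}$, so
Sundaram's request for a topological explanation \cite[Question~3.5]{Sun16}
remains open.

Section~\ref{s:sharp} deals only with even numbers of blocks. Is there any
nonempty rank selection of $\Pi_N$, other than those of Theorem~\ref{thm:main},
whose homology is $h$-positive?

\end{document}
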